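\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\scU}{\mathscr{U}}
\newcommand{\scV}{\mathscr{V}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}

\title{A short proof of Zemke's surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zemke derived the Heegaard Floer knot and link surgery formulas from an exact
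triangle in the Fukaya category of the torus. It identifies a longitude with the
cone of a morphism between two meridians which carry local systems of infinite
rank. We give a shorter proof of this triangle. The easy half of the original
argument shows that the longitude is a retract of the cone. We replace the other
half by a count of bigons: in Alexander grading zero, the cone has so few
endomorphisms that the retraction has to be an equivalence. The proof covers the
chiral and $U$-adic completions at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of the exact triangle which underlies
Zemke's general surgery formula for Heegaard Floer homology.

The mapping cone formula of Ozsv\'ath and Szab\'o \cite{OS} recovers the Heegaard
Floer homology of an integral surgery on a null-homologous knot from knot Floer
data. Manolescu and Ozsv\'ath \cite{MO} proved a version for links. Both proofs
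pass through large surgeries and truncations. Zemke \cite{Zem} showed that these
formulas follow from one statement about three curves in a torus, and used it to
extend them to all Morse framed links in closed 3-manifolds.

\subsection{The equivalence}

The three curves are a longitude $\beta_\lambda$ and two meridians $\beta_0$ and
$\beta_1$, shown in Figure~\ref{fig:curves}. Let $\bF=\Z/2$. The meridians carry
local systems $E_0$ and $E_1$, which are completions of $\bF[\scU,\scV]$ and
$\bF[U,T,T^{-1}]$, with monodromies $\scV$ and $T$. There are two maps
$E_0\to E_1$, given by
\[
\phi^\sigma(\scU^i\scV^j)=U^iT^{j-i}\quad\text{and}\quad
\phi^\tau(\scU^i\scV^j)=U^jT^{j-i}.
\]

\begin{thm}[{\cite[Theorem~1.1]{Zem}}]\label{thm:main}
For both the chiral and the $U$-adic completion, $\beta_\lambda$ is homotopy
equivalent in the Fukaya category of the torus to
\[
C=\Cone\left(\langle\theta_\sigma^+,\phi^\sigma\rangle
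+\langle\theta_\tau^+,\phi^\tau\rangle\colon\beta_0^{E_0}\to\beta_1^{E_1}\right).
\]
\end{thm}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=3cm,y=5cm,font=\small]
\fill[black!10] (1,0) -- plot[domain=-0.3333:0,samples=40]
  ({0.5-cos(360*\x)},\x) -- cycle;
\fill[black!30] (0,0) -- plot[domain=-0.1667:0,samples=30]
  ({0.5-cos(360*\x)},\x) -- cycle;
\draw[red,thick] (-0.8,0) -- (1.8,0) node[right] {$\beta_\lambda$};
\foreach \a in {0,1}
  \draw[blue,thick] (\a,-0.5) -- (\a,0.93) node[above] {$\beta_0$};
\draw[violet,thick] plot[domain=-0.5:0.93,samples=140] ({0.5-cos(360*\x)},\x);
\node[violet,right] at (1.5,0.5) {$\beta_1$};
\foreach \h in {-0.25,0.75}{
  \draw[dashed] (-0.8,\h) -- (1.8,\h) node[right] {$K$};
  \foreach \a in {-0.25,0.75} \fill (\a,\h) circle (1.5pt) node[below] {$w$};
  \foreach \a in {0.25,1.25} \fill (\a,\h) circle (1.5pt) node[below] {$z$};}
\node[below left,inner sep=1pt] at (0,-0.1667) {$\theta_\sigma^+$};
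\node[above left,inner sep=1pt] at (0,0.1667) {$\theta_\sigma^-$};
\node[below left,inner sep=1pt] at (1,-0.3333) {$\theta_\tau^+$};
\node[above left,inner sep=1pt] at (1,0.3333) {$\theta_\tau^-$};
\node at (-0.17,-0.06) {$P_\sigma$};
\node at (0.6,-0.11) {$P_\tau$};
\end{tikzpicture}
\caption{Lifts of the curves to $\R^2$. The triangle $P_\sigma$ is the dark
region, and the triangle $P_\tau$ is the whole shaded region.}
\label{fig:curves}
\end{figure}

The proof runs as follows. There are natural morphisms
$\Phi\colon\beta_\lambda\to C$ and $\Psi\colon C\to\beta_\lambda$, and the two
shaded triangles show that $\Psi\circ\Phi=\id$. The difficulty lies in the other
composition, which we determine without counting the polygons that define it.
Consider only morphisms which preserve the Alexander grading. Bigons show that
the Floer complex from $\beta_1$ to $\beta_0$ is then acyclic, and that each
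meridian has only scalar endomorphisms in degree zero. It follows that
\[
\Phi\circ\Psi\simeq a\cdot\id_{\beta_0}+b\cdot\id_{\beta_1}
\]
for some $a,b\in\bF[[U]]$. Associativity gives
$a\Phi\simeq\Phi\circ\Psi\circ\Phi\simeq\Phi$ and
$b\Psi\simeq\Psi\circ\Phi\circ\Psi\simeq\Psi$, so $a=b=1$.

\subsection{Comparison with existing techniques}

The only earlier proof of Theorem~\ref{thm:main} known to us is the original one
\cite[Section~5]{Zem}. It computes $\Phi\circ\Psi$ term by term, writes down a
homotopy, and computes the boundary of that homotopy. Besides bigons, this takes
polygon counts on seven diagrams: three of triangles, three of quadrilaterals and
one of pentagons. Two of these counts are left to the reader. Our proof needs
none of the seven. In their place we use associativity, the thin bigons between a
curve and its translate, and halves of those bigons.

Several ingredients are Zemke's, although we prove them here. The morphisms $\Phi$
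and $\Psi$ and the identity $\Psi\circ\Phi=\id$ come from his proof. So does the
geometric series in Lemma~\ref{lem:bigons}, which is how he builds his homotopy.
For a different purpose, he also computes the endomorphisms of the meridians and
remarks on acyclicity from $\beta_1$ to $\beta_0$ \cite[Sections~8.4
and~8.5]{Zem}. Our contribution is the observation that, in Alexander grading
zero, these facts already force the second half of the theorem.

\subsection{Additional remarks}

The closest argument in another setting is Eftekhary's
\cite[Proposition~3.3]{Eft}. He proves exact triangles on the pillowcase by
splitting the third curve off the cone and showing that the complement vanishes.
His last step counts dimensions over a field. Our local systems have infinite rank
over $\bF[[U]]$, and we bound the endomorphisms of the cone instead. This is a
standard argument for exceptional pairs. Its model is the resolution of a point of
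$\mathbb{P}^1$ by Beilinson's pair $\mathcal{O}(-1),\mathcal{O}$ \cite{Bei}.

The degree count in Lemma~\ref{lem:shape} is well known for straight lines; see
Kajiura \cite{Kaj}. In Appendix~\ref{sec:positivity} we check that the polygon
maps are well defined by reading the local systems in a cover of the torus. Nahm
\cite{Nahm} uses covers in a similar way for local systems of finite rank.

We treat only the torus. The passage from Theorem~\ref{thm:main} to Heegaard
diagrams of 3-manifolds is carried out in \cite[Section~6 and the
appendices]{Zem}, and is unchanged; see Remark~\ref{rem:same}.

\section{Preliminaries}

\subsection{The Lagrangians}

We put the diagram of \cite[Section~5.1]{Zem} in coordinates. In
$\bT^2=\R^2/\Z^2$, take the images of
\[
\beta_\lambda=\{y=0\},\quad \beta_0=\{x=0\},\quad
\beta_1=\{x=\tfrac12-\cos 2\pi y\},\quad K=\{y=-\tfrac14\},
\]
with basepoints $z=(\frac14,-\frac14)$ and $w=(\frac34,-\frac14)$. Moving right
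along $K$, we meet $\beta_0,z,\beta_1,w$ in cyclic order. The four points of
$\beta_0\cap\beta_1$ are
\[
\theta_\sigma^\pm=(0,\mp\tfrac16)\quad\text{and}\quad
\theta_\tau^\pm=(1,\mp\tfrac13).
\]

As usual, an endomorphism of a curve is a morphism to a translate of it. Fix any
$C^1$-small translates $\beta_\lambda',\beta_0',\beta_1'$ in general position,
each meeting the original in two points. By a \emph{curve} we mean one of these
six beta curves. Everything below remains valid if a curve is exchanged with its
translate, and we give corresponding intersection points the same name. The copies
of $\beta_\lambda$ are called \emph{horizontal} and are oriented to the right. The
other curves are called \emph{vertical} and are oriented upwards.

\subsection{Local systems}

Let $R=\bF[[U]]$. The rings $\bF[\scU,\scV]$, in which $U=\scU\scV$, and
$\bF[U,T,T^{-1}]$ are free over $\bF[U]$, with one generator $e_s$ in each
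Alexander grading $s\in\Z$. In the first ring $e_s=\scV^s$ and $e_{-s}=\scU^s$ for
$s\ge0$. In the second $e_s=T^s$. We write $E_0$ and $E_1$ either for their chiral
completions $\prod_s Re_s$, or for their $U$-adic completions. We also set
$E_\lambda=R$, with $e_0=1$ and $e_s=0$ for $s\neq0$. The copies of
$\beta_\lambda,\beta_0,\beta_1$ carry $E_\lambda,E_0,E_1$, with monodromies
$\rho=1,\scV,T$ respectively. Here $\scV^{-1}$ means $U^{-1}\scU$.

A map between two of these modules is \emph{graded} if it has the form
\[
\sum_s a_se_s\longmapsto\sum_s c_sa_se_s,\qquad c_s\in R.
\]
Every sequence $(c_s)$ defines a continuous map in either completion. We use only
graded maps, so the choice of completion plays no further role. The maps
$\phi^\sigma$ and $\phi^\tau$ are graded, and they satisfy
\begin{equation}\label{eq:phi}
T^{-1}\phi^\sigma\scV=\phi^\sigma,\qquad T\phi^\tau\scU=\phi^\tau,\qquad
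\phi^\sigma(e_0)=\phi^\tau(e_0)=e_0.
\end{equation}
For distinct curves $\gamma$ and $\gamma'$, let $\CF(\gamma,\gamma')$ consist of
the sums of Floer morphisms $\langle p,f\rangle$, where $p\in\gamma\cap\gamma'$
and $f$ is a graded map from the module on $\gamma$ to the module on $\gamma'$.

\subsection{Polygon maps}

Let $\gamma_0,\dots,\gamma_n$ be distinct curves. A \emph{polygon} is an
orientation preserving immersed disk in $\bT^2$ with convex corners
$p_0,\dots,p_n$, whose boundary, read clockwise from $p_0$, runs along
$\gamma_0,\dots,\gamma_n$ in turn. It contributes $\langle p_0,W\rangle$ to
$\mu_n(\langle p_1,f_1\rangle,\dots,\langle p_n,f_n\rangle)$, with \emph{weight}
\begin{equation}\label{eq:weight}
W=U^{n_w}\,\rho_n^{m_n}f_n\,\rho_{n-1}^{m_{n-1}}\cdots f_1\,\rho_0^{m_0}.
\end{equation}
Here $n_w$ is the multiplicity of the polygon at $w$, $\rho_i$ is the monodromy on
$\gamma_i$, and $m_i$ is the number of upward crossings of $K$ by the side on
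$\gamma_i$, minus the number of downward crossings. These are the maps of
\cite[Sections~2.4 and~5.1]{Zem}. Lemma~\ref{lem:defined} shows that the weights
are graded maps, with no negative powers of $U$, and that their sums converge.

We take for granted the two basic facts about the Fukaya category of a surface.
First, the polygons just described are exactly the rigid holomorphic polygons, so
the $\mu_n$ are the Floer products. Second, the $\mu_n$ satisfy the $A_\infty$
relations: the terms cancel in pairs, given by the two ways of cutting a disk with
one non-convex corner, and both ways have the weight \eqref{eq:weight} of that
disk. See \cite[Section~13]{Sei}, \cite[Section~3]{Abo} and, for the torus with a
basepoint, \cite[Section~2]{LP}.

\subsection{Gradings}

A point $p\in\gamma\cap\gamma'$ has \emph{degree} $\gr(p)=0$ in
$\CF(\gamma,\gamma')$ if $\gamma'$ crosses $\gamma$ there from right to left, and
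degree $-1$ otherwise. Exchanging $\gamma$ and $\gamma'$ exchanges the two values.
Thus $\theta_\sigma^+$ and $\theta_\tau^+$ have degree $0$ in
$\CF(\beta_0,\beta_1)$, and every morphism from a horizontal curve to a vertical
one has degree $0$. For $i\in\{\lambda,0,1\}$, let $\theta^+$ be the point of
degree $0$ in $\CF(\beta_i,\beta_i')$. The identity morphism is
$\one_i=\langle\theta^+,\id\rangle$.

\begin{lem}\label{lem:shape}
Every polygon lifts to an embedded disk in $\R^2$, and $\mu_n$ has degree $n-2$.
\end{lem}

\begin{proof}
The function $t=x+7y$ has positive derivative along every lift of every curve,
since $7>2\pi$. Pull it back to a lifted polygon. It has no critical points in the
interior or along the sides. At each corner, the clockwise boundary turns right
from some $\gamma$ to some $\gamma'$. If the corner has degree $-1$ in
$\CF(\gamma,\gamma')$, then $t$ stays monotone through it. If it has degree $0$,
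then $t$ reverses, and by convexity the corner is a local extremum of $t$ on the
polygon.

Hence the level sets of $t$ are unions of arcs, which appear and disappear at
corners of degree $0$ but never merge or split. As the polygon is connected, it has
exactly two such corners, and each level set between them is a single arc. An arc
immersed in a line is embedded, so the lifted polygon is embedded. The remaining
$n-1$ corners have degree $-1$. Since the boundary passes $p_0$ from $\gamma_n$ to
$\gamma_0$, we get
\[
\gr(p_1)+\dots+\gr(p_n)+(-1-\gr(p_0))=-(n-1).\qedhere
\]
\end{proof}

\section{The exact triangle}

\subsection{The statement}

Let $\Theta=\langle\theta_\sigma^+,\phi^\sigma\rangle
+\langle\theta_\tau^+,\phi^\tau\rangle$. This is a cycle by
Lemma~\ref{lem:bigons}, so we have twisted complexes
\[
C=\Cone(\Theta\colon\beta_0\to\beta_1)\quad\text{and}\quad
C'=\Cone(\Theta\colon\beta_0'\to\beta_1').
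\]
Recall that a morphism of twisted complexes is a matrix of Floer morphisms, and
that $\mu_n^{\Tw}$ is the sum of the polygon maps over all ways of inserting
$\Theta$ among the inputs. The map $\mu_1^{\Tw}$ is a differential, and
$G\circ F=\mu_2^{\Tw}(F,G)$ induces an associative composition on homology
\cite[Section~3l]{Sei}. In a cone we raise by one the degree of a component which
starts at $\beta_1$, and lower by one the degree of a component which ends there.
Then $\mu_n^{\Tw}$ also has degree $n-2$.

Let $\Delta\colon E_\lambda\to E_0$ and $\Pi\colon E_1\to E_\lambda$ be the graded
maps which send $e_0$ to $e_0$. We define morphisms of degree $0$ by
\[
\Phi=\langle\beta_\lambda\cap\beta_0,\Delta\rangle\colon\beta_\lambda\to C
\quad\text{and}\quad
\Psi=\langle\beta_1\cap\beta_\lambda,\Pi\rangle\colon C\to\beta_\lambda.
\]
As in \cite[Section~5]{Zem}, the precise form of Theorem~\ref{thm:main} is the
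following.

\begin{thm}\label{thm:precise}
The morphisms $\Phi$ and $\Psi$ are cycles, and:
\begin{enumerate}
\item The composition $\beta_\lambda\to C\to\beta_\lambda'$ is
$\Psi\circ\Phi=\one_\lambda$.
\item The composition $C\to\beta_\lambda\to C'$ is
$\Phi\circ\Psi=\one_0+\one_1+\mu_1^{\Tw}(H)$ for some $H\colon C\to C'$.
\end{enumerate}
\end{thm}

\subsection{Bigons}

Suppose that $\gamma$ and $\gamma'$ are both vertical or both horizontal. If lifts
of them meet, then they cross twice in each period and bound a \emph{chain} of
bigons. There are no other bigons, because the sides of a lifted polygon cannot
cross. So each point of degree $0$ is the input of exactly two bigons, and these
have the same output.

\begin{lem}\label{lem:bigons}
\leavevmode
\begin{enumerate}
\item $\Theta$ is a cycle.
\item On $\CF(\beta_1,\beta_0)$, the map $\mu_1$ is a bijection from degree $0$ to
degree $-1$.
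\item For $i\in\{0,1\}$, every cycle of degree $0$ in $\CF(\beta_i,\beta_i')$ lies
in $R\cdot\one_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In a vertical chain, one of the two bigons misses $K$ and the other crosses it
once. So $\mu_1$ acts on coefficients by $f\mapsto f+Nf$, where $Nf$ is the weight
of the second bigon. In the chain through $\theta_\sigma^\pm$, this bigon runs up
$\beta_0$ and down $\beta_1$, and misses $w$. In the chain through
$\theta_\tau^\pm$, it runs down $\beta_0$ and up $\beta_1$, and covers $w$ once.
Since $U\scV^{-1}=\scU$, the values of $Nf$ are
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
 & \sigma & \tau\\ \hline
\CF(\beta_0,\beta_1) & T^{-1}f\scV & Tf\scU\\
\CF(\beta_1,\beta_0) & \scV fT^{-1} & \scU fT
\end{array}
\]
The first row and \eqref{eq:phi} give (1).

In the second row, $N^kf$ is a graded map with image in $\scV^kE_0$ or $\scU^kE_0$.
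An element of either submodule with Alexander grading $s$ is divisible by
$U^{k-|s|}$ once $k\ge|s|$. Hence $\sum_{k\ge0}N^kf$ converges on each $e_s$ and
defines a graded map. This series inverts $1+N$, which proves (2).

The bigons between $\beta_i$ and $\beta_i'$ miss $w$, so there
$Nf=\rho^{\pm1}f\rho^{\mp1}$. If $\langle\theta^+,f\rangle$ is a cycle, then $f$
commutes with $\rho$. As $\rho(e_s)$ is a non-zero multiple of $e_{s+1}$, the
coefficients $c_s$ of $f$ are all equal. This proves (3).
\end{proof}

All the triangles we need are halves of bigons.

\begin{lem}\label{lem:half}
Let $\gamma,\gamma'$ be vertical and $\eta$ horizontal, or vice versa, and let $p$
have degree $0$ in $\CF(\gamma,\gamma')$.
\begin{enumerate}
\item Exactly one triangle has sides on $\gamma,\gamma',\eta$ in this cyclic order
and a corner at $p$. It is cut by $\eta$ from a bigon.
\item Suppose that $\gamma'$ is the translate of $\gamma$, with identity morphism
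$\one$. Write $q=\gamma\cap\eta$ and $q'=\gamma'\cap\eta$. Then
$\mu_2(\one,\langle q',f\rangle)=\langle q,f\rangle$ and
$\mu_2(\langle q,g\rangle,\one)=\langle q',g\rangle$ for all $f$ and $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the chain through a lift of $p$. Up to translation along the chain, there
is one lift of $\eta$. It cuts one bigon in two, and exactly one of the halves has
a corner over $p$. In any other triangle the sides on $\gamma$ and $\gamma'$ would
cross before reaching $\eta$, contrary to Lemma~\ref{lem:shape}. In case (2), the
half bigon misses $w$, its side on $\eta$ misses $K$, and its other two sides
contribute $\rho^m\circ\id\circ\rho^{-m}=\id$.
\end{proof}

\subsection{Morphisms}

\begin{prop}\label{prop:retract}
The morphisms $\Phi$ and $\Psi$ are cycles, and $\Psi\circ\Phi=\one_\lambda$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:half}, the triangles on $\beta_0,\beta_1,\beta_\lambda$ with a
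corner at $\theta_\sigma^+$ or $\theta_\tau^+$ are the triangles $P_\sigma$ and
$P_\tau$ of Figure~\ref{fig:curves}. Their horizontal sides run from $x=-\frac12$
to $x=0$ and to $x=1$, respectively. The first misses $K$. The second covers $w$
once, and crosses $K$ downwards on $\beta_0$ and upwards on $\beta_1$. So the
basepoint, the vertical sides and the input $\Theta$ together contribute
\[
\phi^\sigma\quad\text{and}\quad UT\phi^\tau\scV^{-1}=\phi^\tau
\]
to their weights. These maps agree in Alexander grading $0$, so
$(\phi^\sigma+\phi^\tau)\Delta=0$ and $\Pi(\phi^\sigma+\phi^\tau)=0$. There are no
bigons between a horizontal and a vertical curve. Therefore
\[
\mu_1^{\Tw}(\Phi)=\mu_2(\Phi,\Theta)=0\quad\text{and}\quad
\mu_1^{\Tw}(\Psi)=\mu_2(\Theta,\Psi)=0.
\]

Next, $\Psi\circ\Phi=\mu_3(\Phi,\Theta,\Psi)$ counts quadrilaterals on
$\beta_\lambda,\beta_0,\beta_1,\beta_\lambda'$, whose output must be $\theta^+$ by
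degree. Lift one so that its horizontal sides lie near $y=0$. Its vertical sides
cannot cross, so up to translation they are those of $P_\sigma$ or $P_\tau$. The
rest of the boundary follows the horizontal side of that triangle, switching from
$\beta_\lambda'$ to $\beta_\lambda$ at a lift of $\theta^+$. It does not reverse
there, because $\theta^+$ has degree $-1$ in $\CF(\beta_\lambda',\beta_\lambda)$.
Conversely, each lift of $\theta^+$ along that side gives a quadrilateral with
convex corners, of weight $\Pi\phi^\sigma\Delta=\Pi\phi^\tau\Delta=\id$. The side
of $P_\tau$ is one period longer than that of $P_\sigma$, so it contains exactly
one more lift of $\theta^+$. The total count is therefore odd.
\end{proof}

\subsection{Homotopy equivalence}

No further polygons need to be counted.

\begin{lem}\label{lem:scalar}
Every cycle $F\colon C\to C'$ of degree $0$ is homologous to $a\one_0+b\one_1$ for
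some $a,b\in R$.
\end{lem}

\begin{proof}
Let $F_{ij}\in\CF(\beta_i,\beta_j')$ be the components of $F$. Before the shifts,
$F_{00}$ and $F_{11}$ have degree $0$, and $F_{10}$ has degree $-1$. The component
$F_{01}$ has degree $1$, so it vanishes. By Lemma~\ref{lem:bigons}(2), we can write
$F_{10}=\mu_1(H)$ with $H\in\CF(\beta_1,\beta_0')$. After adding $\mu_1^{\Tw}(H)$
to $F$, we may assume that $F_{10}=0$. The diagonal components of the equation
$\mu_1^{\Tw}(F)=0$ are
\[
\mu_1(F_{00})+\mu_2(\Theta,F_{10})=0\quad\text{and}\quad
\mu_1(F_{11})+\mu_2(F_{10},\Theta)=0.
\]
So $F_{00}$ and $F_{11}$ are cycles, and Lemma~\ref{lem:bigons}(3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Proposition~\ref{prop:retract}, only (2) remains. The composition
$\Phi\circ\Psi$ is a cycle of degree $0$, so it is homologous to some
$a\one_0+b\one_1$. We must show that $a=b=1$.

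The complexes $\Hom(\beta_\lambda',C')$ and $\Hom(C,\beta_\lambda')$ lie in degrees
$0$ and $-1$. Their parts of degree $0$ are
\[
\CF(\beta_\lambda',\beta_0')=R\cdot\Phi\quad\text{and}\quad
\CF(\beta_1,\beta_\lambda')=R\cdot\Psi.
\]
These modules are free of rank one and contain no non-zero boundaries. We apply
associativity to the sequences
\[
\beta_\lambda'\xrightarrow{\Phi}C\xrightarrow{\Psi}\beta_\lambda
\xrightarrow{\Phi}C'\quad\text{and}\quad
C\xrightarrow{\Psi}\beta_\lambda\xrightarrow{\Phi}C'
\xrightarrow{\Psi}\beta_\lambda',
\]
each of which involves six distinct curves. Since $\Psi\circ\Phi=\one_\lambda$, we
obtain
\[
(a\one_0+b\one_1)\circ\Phi=\Phi\circ\one_\lambda\quad\text{and}\quad
\Psi\circ(a\one_0+b\one_1)=\one_\lambda\circ\Psi.
\]
The component of the first equation in $\CF(\beta_\lambda',\beta_0')$ and that of
the second in $\CF(\beta_1,\beta_\lambda')$ are
\[
a\,\mu_2(\Phi,\one_0)=\mu_2(\one_\lambda,\Phi)\quad\text{and}\quad
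b\,\mu_2(\one_1,\Psi)=\mu_2(\Psi,\one_\lambda).
\]
By Lemma~\ref{lem:half}(2), these say that $a\Phi=\Phi$ and $b\Psi=\Psi$. Hence
$a=b=1$.
\end{proof}

\begin{rem}\label{rem:same}
By Lemma~\ref{lem:bigons}(2), there is only one homotopy $H$ of degree $1$ with
graded coefficients. The homotopy in \cite[Section~5.3]{Zem} is of this kind. So
$\Phi$, $\Psi$ and $H$ are the morphisms from which Zemke deduces the knot and link
surgery formulas.
\end{rem}

\begin{rem}
For the $U$-adic completion, Lemma~\ref{lem:bigons}(2) depends on the restriction
to graded maps. If $f+\scV fT^{-1}$ sent every $T^s$ to $1$, then $f(1)$ would be
$\sum_{k\ge0}\scV^k$, which does not lie in that completion.
\end{rem}

\appendix

\section{Positivity and convergence}\label{sec:positivity}

The weight \eqref{eq:weight} may involve $\scV^{-1}$, and $\mu_n$ may count
infinitely many polygons. Here we check that neither causes trouble, using only
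Lemma~\ref{lem:shape}. For curves in the torus, this takes the place of
\cite[Appendices~A and~B]{Zem}.

Let $K_j\subset\R^2$ be the lift $\{y=j+\frac34\}$ of $K$. Let $S$ consist of the
lifts of $w$ on the lines $K_j$ with $j\ge0$, together with the lifts of $z$ on the
lines $K_j$ with $j<0$.

\begin{lem}\label{lem:defined}
\leavevmode
\begin{enumerate}
\item Let $W$ be the weight of a polygon with graded inputs, and let $P$ be a lift
whose output corner lies between $K_{s-1}$ and $K_s$. Then
$W(e_s)\in U^{\#(P\cap S)}Re_s$.
\item For each $M$, only finitely many polygons have a lift $P$ with
$\#(P\cap S)\le M$.
\end{enumerate}
Thus every weight is a graded map, and all but finitely many are divisible by a
given power of $U$. The sums defining $\mu_n$ therefore converge uniformly in both
completions.
\end{lem}

\begin{proof}
(1) Apply the factors of \eqref{eq:weight} to $e_s$ while travelling around
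$\partial P$. Between $K_{j-1}$ and $K_j$ the result is a multiple of $e_j$. The
inputs multiply its coefficient by elements of $R$, and $T^{\pm1}$ leaves the
coefficient alone. We have $\scV e_j=e_{j+1}$ for $j\ge0$ and $\scV e_j=Ue_{j+1}$
for $j<0$.

Let $w_j$ and $z_j$ be the numbers of lifts of $w$ and $z$ in $P\cap K_j$. The arc
of $K$ running right from $w$ to $z$ meets the two copies of $\beta_0$ and no other
curve. So the net number of upward crossings of $K_j$ by sides on these copies is
$z_j-w_j$. Apart from the inputs, the exponent of $U$ is therefore
\[
\sum_j w_j+\sum_{j<0}(z_j-w_j)=\#(P\cap S).
\]

(2) It suffices to bound the height and width of $P$ in terms of $M$. Recall that
$P$ is embedded and has at most six corners.

Suppose that a component of $P\cap K_j$ misses $S$. Lifts of $w$ and $z$ alternate
along $K_j$, so this segment contains at most one of them. Its ends then lie either
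on a lift and its small translate, or on adjacent lifts of $\beta_0$ and $\beta_1$.
In both cases the two lifts cross between $K_j$ and $K_{j+1}$, so $P$ has a corner
between these lines. Hence $P$ meets at most $M+6$ of the lines $K_j$.

Only a bounded number of columns $[k,k+1]\times\R$, $k\in\Z$, contain a corner of
$P$ or meet a vertical side. In any other column which it meets, $P$ contains the
region between two horizontal sides. These sides run for a full period without
crossing, so they lie near different integer heights. The region between them then
contains a point of $S$. Hence there are at most $M$ such columns.
\end{proof}

\begin{thebibliography}{Zem23}

\bibitem[Abo08]{Abo} M.~Abouzaid, \emph{On the Fukaya categories of higher genus
surfaces}, Adv. Math. \textbf{217} (2008), 1192--1235.

\bibitem[Bei78]{Bei} A.~A. Beilinson, \emph{Coherent sheaves on $\mathbb{P}^n$ and
problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

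\bibitem[Eft26]{Eft} E.~Eftekhary, \emph{Exact triangles for rational tangle
replacements}, 2026, arXiv:2612.18303.

\bibitem[Kaj07]{Kaj} H.~Kajiura, \emph{An $A_\infty$-structure for lines in a
plane}, 2007, arXiv:math/0703164.

\bibitem[LP11]{LP} Y.~Lekili and T.~Perutz, \emph{Fukaya categories of the torus
and Dehn surgery}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 8106--8113.

\bibitem[MO25]{MO} C.~Manolescu and P.~Ozsv\'ath, \emph{Heegaard Floer homology and
integer surgeries on links}, Geom. Topol. \textbf{29} (2025), 2783--3062.

\bibitem[Nah26]{Nahm} G.~Nahm, \emph{Rational surgery exact triangles in Heegaard
Floer homology}, 2026, arXiv:2601.06654.

\bibitem[OS08]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and
integer surgeries}, Algebr. Geom. Topol. \textbf{8} (2008), 101--153.

\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz
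theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society,
2008.

\bibitem[Zem23]{Zem} I.~Zemke, \emph{A general Heegaard Floer surgery formula},
2023, arXiv:2308.15658.

\end{thebibliography}

\end{document}
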